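# A short proof that invariant operations on vector fields on the line are Lie polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Mashurov and Sartayev proved that every equivariant multilinear operation on the Lie algebra of polynomial vector fields on the line is a Lie polynomial. Their proof is a dimension count that rests on a theorem of Molev. We give a direct proof by induction on the number of arguments. It is elementary, quotes no earlier result, and constructs the Lie polynomial. An appendix shows that the same induction also gives Molev's theorem.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero. We identify the Lie algebra $W=W_1$ of polynomial vector fields on the line with $\Bbbk[x]$, with bracket $[f,g]=fg'-f'g$. A linear map $\Phi\colon W^{\otimes n}\to W$ is *equivariant* if

$$[g,\Phi(f_1,\dots,f_n)]=\sum_{i=1}^n\Phi(f_1,\dots,[g,f_i],\dots,f_n)\qquad\text{for all } g,f_1,\dots,f_n\in W. \tag{1}$$

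Let $R=\Bbbk[u_i^{(j)}: i\ge1,\ j\ge0]$ be the algebra of differential polynomials in $u_1,u_2,\dots$, with the bracket $[P,Q]=PQ'-P'Q$. A *Lie monomial* is a variable $u_i$ or an iterated bracket of such variables. Let $\mathsf{WLie}(n)\subset R$ be the span of the Lie monomials in $u_1,\dots,u_n$ that use each variable exactly once. These spaces form the operad of Wronskian Lie algebras.

**Theorem 1** (Dotsenko–Mashurov–Sartayev). *For every $n\ge1$, evaluation of differential polynomials on $\Bbbk[x]$ is a bijection*

$$\mathsf{WLie}(n)\longrightarrow \operatorname{Hom}_W(W^{\otimes n},W).$$

Evaluation respects substitutions and permutations of variables, and its image is by definition the space of multilinear Lie polynomials on $W$. So Theorem 1 identifies three operads: $\mathsf{WLie}$, the multilinear Lie polynomials on $W$, and all equivariant multilinear operations on $W$. This is the main result of [DMS] (Proposition 2.2(2) and Theorem 4.1 there).

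### Previous work

Markl [Ma] proved the analogous statement for $n$-linear natural operators on manifolds of dimension at least $n$. On the line, Molev [Mo], following work of Kirillov, Kontsevich and Molev [KKM], proved that $\mathsf{WLie}(n)$ is isomorphic as an $S_n$-module to the degree $n-1$ part of the coinvariant algebra of $S_n$.

Mashurov and Sartayev [MS] used Molev's theorem to characterize $\mathsf{WLie}(n)$ by a vanishing condition. Their argument was simplified and developed in [DMS] into a proof of Theorem 1, which is the simplest earlier proof that I know. It runs as follows.

1. Equivariance is translated into the vanishing of a polynomial at the lattice points of a simplex.
2. The Pieri rule reduces the problem to certain mixed symmetry components, one for each partition of $n$.
3. The dimension of each component is bounded using a specialization lemma and a homogeneous interpolation lemma.
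4. The bounds are matched with Molev's theorem by a Hilbert series computation.

### What is new

The proof in Sections 2 and 3 uses none of these four steps and computes no dimensions. It rests on two observations.

- The statement becomes inductive once *products* of Lie monomials are included. We prove this stronger statement as Theorem 3.
- Since transpositions generate $S_n$, it suffices to treat operations that are totally symmetric or are skew in two arguments. The first case is immediate. In the second, the leading coefficients are invariants of the other $n-2$ arguments, and the induction hypothesis supplies a Lie expression with the same leading part.

Lemma 2 below is the standard description of invariant operators; see [Ki] and [DMS, §3]. Step 1 of the proof is an infinitesimal form of straightening a vector field, an idea used in [KKM] and [DMS, Lemma 4.2]. Both are proved here in full.

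## 2. Equivariant maps as differential polynomials

Let $R(n)\subset R$ be the span of the monomials $u_1^{(j_1)}\cdots u_n^{(j_n)}$, with $R(0)=\Bbbk$. The coefficient of this monomial in $P\in R(n)$ is

$$P\bigl(x^{j_1}/j_1!,\dots,x^{j_n}/j_n!\bigr)(0). \tag{2}$$

In particular, evaluation on $\Bbbk[x]$ is injective on $R(n)$.

Give $u_i^{(j)}$ the *weight* $1-j$, and let weights add under multiplication. Every Lie monomial has weight $1$.

For $k\ge1$ we have $[x^{k+1},x^m]=(m-k-1)x^{m+k}$. Hence $[x^{k+1},f]^{(j)}(0)$ is zero for $j<k$, and for $j\ge k$ it equals $c_{kj}f^{(j-k)}(0)$, where $c_{kj}=(j-2k-1)\,j!/(j-k)!$. Define a derivation $\delta_k$ of the commutative algebra $R$ by

$$\delta_k u_i^{(j)}=0\quad(j<k),\qquad \delta_k u_i^{(j)}=c_{kj}\,u_i^{(j-k)}\quad(j\ge k).$$

Thus $\delta_k$ lowers the order of derivatives, and $\delta_k u_i^{(k)}=-(k+1)!\,u_i$. By construction, for $P\in R(n)$,

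$$(\delta_kP)(f_1,\dots,f_n)(0)=\sum_{i=1}^n P(f_1,\dots,[x^{k+1},f_i],\dots,f_n)(0). \tag{3}$$

Call $P\in R$ *invariant* if $\delta_kP=0$ for all $k\ge1$. Products of invariants are invariant. Let $I_p(n)$ be the space of invariants of weight $p$ in $R(n)$.

**Lemma 2.** *Every equivariant map $\Phi\colon W^{\otimes n}\to W$ is the evaluation of a unique $P\in R(n)$, and this $P$ lies in $I_1(n)$.*

*Proof.* Uniqueness follows from (2). We apply (1) with $g=x$, $g=1$ and $g=x^{k+1}$ in turn.

Put $\gamma_{j_1\dots j_n}=\Phi(x^{j_1}/j_1!,\dots,x^{j_n}/j_n!)(0)$. Taking $g=x$ and evaluating at $0$ shows that this number vanishes unless $\sum_i(j_i-1)=-1$. So

$$P=\sum\gamma_{j_1\dots j_n}u_1^{(j_1)}\cdots u_n^{(j_n)}$$

is a finite sum of weight $1$. By (2), the image of the linear map $\Phi-P$ lies in $x\Bbbk[x]$.

For $g=1$, condition (1) is the Leibniz rule, which holds for both $\Phi$ and $P$. So the image of $\Phi-P$ is closed under differentiation. The only such subspace of $x\Bbbk[x]$ is zero, so $\Phi=P$.

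For $g=x^{k+1}$ with $k\ge1$, the left side of (1) vanishes at $0$. Hence $\delta_kP=0$ by (3) and (2). ∎

## 3. The proof

For $p\ge1$, let $L_p(n)\subset R(n)$ be the span of the products of $p$ Lie monomials that together use each of $u_1,\dots,u_n$ exactly once. Thus $L_1(n)=\mathsf{WLie}(n)$.

Multilinear Lie monomials are equivariant by the Jacobi identity, so they are invariant by Lemma 2. Therefore $L_p(n)\subseteq I_p(n)$. Both spaces are stable under permutations of the variables.

**Theorem 3.** *$I_p(n)=L_p(n)$ for all $p\ge1$ and $n\ge0$.*

Theorem 1 follows at once. Evaluation maps $\mathsf{WLie}(n)$ injectively to the equivariant maps, and it is onto by Lemma 2 and the case $p=1$ of Theorem 3.

*Proof of Theorem 3.* We use induction on $n$, for all $p\ge1$ together. For $n\le1$ the only monomial of positive weight is $u_1$, and the claim is clear. Let $n\ge2$ and $0\ne P\in I_p(n)$. We show that $P\in L_p(n)$.

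**Step 1: $P$ is symmetric.** Set all the variables equal to one variable $u$. This commutes with each $\delta_k$, so $F=P(u,\dots,u)$ is invariant. If the highest derivative occurring in $F$ were $u^{(k)}$ with $k\ge1$, we would have

$$\delta_kF=-(k+1)!\;u\,\frac{\partial F}{\partial u^{(k)}}\ne0 .$$

So $F=cu^n$ for a scalar $c$, and $P=c\,u_1\cdots u_n$ by polarization. Thus $p=n$ and $P\in L_p(n)$.

**Step 2: $P$ is skew in two variables.** After relabelling, these are $u=u_{n-1}$ and $v=u_n$. Write

$$P=\sum_{a,b\ge0}Q_{a,b}\,u^{(a)}v^{(b)},\qquad Q_{a,b}=-Q_{b,a}\in R(n-2).$$

Call $a+b$ the *order* of the term $Q_{a,b}\,u^{(a)}v^{(b)}$. Let $m$ be the largest order occurring in $P$, and call the sum of the terms of order $m$ the *leading part*. Since $Q_{0,0}=0$, we have $m\ge1$. We use a second induction, on $m$.

Since $\delta_k$ lowers derivatives, for $a+b=m$ the coefficient of $u^{(a)}v^{(b)}$ in $\delta_kP$ is $\delta_kQ_{a,b}$. So these leading coefficients are invariant. They have weight $p+m-2$, and their sum is zero by skew-symmetry. As

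$$[u^{(a)},v^{(b)}]=u^{(a)}v^{(b+1)}-u^{(a+1)}v^{(b)},$$

the leading part of $P$ therefore equals

$$\sum_{a+b=m-1}C_a\,[u^{(a)},v^{(b)}],\qquad\text{where } C_a=\sum_{i=0}^{a}Q_{i,m-i}\in I_{p+m-2}(n-2). \tag{4}$$

*Suppose $m=1$.* Then $P=C_0\,[u,v]$. The product $C_0\,u$ lies in $I_p(n-1)$, which equals $L_p(n-1)$ by induction on $n$. Substituting $[u,v]$ for $u$ gives $P\in L_p(n)$.

*Suppose $m\ge2$.* Then $p+m-2\ge1$. By induction on $n$, each $C_a$ in (4) is a linear combination of products of $p+m-2=(p-1)+a+b$ Lie monomials in $u_1,\dots,u_{n-2}$. Write such a product as

$$C=X_1\cdots X_{p-1}\;Y_1\cdots Y_a\;Z_1\cdots Z_b .$$

Since $(\operatorname{ad}Y)w=Yw'-Y'w$, the element $\operatorname{ad}Y_1\cdots\operatorname{ad}Y_a\,(u)$ equals $Y_1\cdots Y_a\,u^{(a)}$ plus terms with lower derivatives of $u$. The same holds for the $Z_i$ and $v$. Hence

$$X_1\cdots X_{p-1}\,\bigl[\operatorname{ad}Y_1\cdots\operatorname{ad}Y_a\,(u),\ \operatorname{ad}Z_1\cdots\operatorname{ad}Z_b\,(v)\bigr]
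=C\,[u^{(a)},v^{(b)}]+(\text{terms of order}<m).$$

The left side lies in $L_p(n)$. Taking linear combinations, we obtain $G\in L_p(n)$ with the same leading part as $P$.

Let $\tau$ exchange $u$ and $v$. The leading part of $P$ is skew, so it is also the leading part of $\frac12(G-\tau G)\in L_p(n)$. Thus $P-\frac12(G-\tau G)$ is a skew element of $I_p(n)$ all of whose terms have order less than $m$. It lies in $L_p(n)$ by induction on $m$, and hence so does $P$.

**Step 3: $P$ is arbitrary.** For every $Q\in I_p(n)$ and every transposition $\tau$, Step 2 gives $Q-\tau Q\in L_p(n)$. So all transpositions act trivially on $I_p(n)/L_p(n)$, and therefore so does $S_n$. Hence $P$ is congruent modulo $L_p(n)$ to $\frac1{n!}\sum_{\sigma\in S_n}\sigma P$, which lies in $L_p(n)$ by Step 1. ∎

This completes the proof of Theorem 1.

**Example.** Let $\operatorname{Wr}(u,v,y)$ be the $3\times3$ Wronskian determinant, and let $P=\operatorname{Wr}(u,v,y)\,z$. This is skew in $u,v$, with leading part $yz\,[u',v']$. Step 2 takes $G=[[y,u],[z,v]]$, and the remainder $P-\frac12(G-\tau G)$ equals $\frac12[[y,z],[u,v]]$. Thus

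$$2\operatorname{Wr}(u,v,y)\,z=[[y,u],[z,v]]+[[z,u],[y,v]]+[[y,z],[u,v]].$$

## Appendix. Molev's theorem by the same induction

Nothing above depends on this appendix. It shows that the main input of the earlier proof can be recovered by the same three steps.

Let $\mathcal H_n=\bigoplus_d\mathcal H_n^d$ be the quotient of $\Bbbk[t_1,\dots,t_n]$ by the ideal generated by the symmetric polynomials without constant term.

**Theorem 4.** *For $1\le p\le n$ there is an isomorphism of $S_n$-modules $L_p(n)\cong\mathcal H_n^{\,n-p}$.*

The case $p=1$ is Molev's theorem [Mo, Theorem 1].

We use the cohomology of the Lie subalgebra $\mathfrak n=x^2\Bbbk[x]\subset W$. Its use for such questions goes back to Feigin and Fuchs [FF]. See [Do] for related computations with symmetric and tensor powers of $W$.

By (2) and (3), $R(n)$ is the graded dual of the $\mathfrak n$-module $W^{\otimes n}$, with $x^{k+1}$ acting as $-\delta_k$. For a graded subquotient $M$ of $R(n)$, consider the Chevalley–Eilenberg complex

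$$\Lambda(\xi_1,\xi_2,\dots)\otimes M,\qquad d=d_{\mathfrak n}-\sum_{k\ge1}\xi_k\delta_k .$$

Here $\xi_k$ is dual to $x^{k+1}$, and $d_{\mathfrak n}\xi_k$ is a linear combination of the $\xi_a\xi_b$ with $a+b=k$. Give $\xi_k$ weight $-k$. Then $d$ preserves weight, and each weight component of the complex is finite-dimensional. Write $H^i(M)_p$ for the cohomology in degree $i$ and weight $p$. Note that $H^0(R(n))_p=I_p(n)$.

Call $M$ *acyclic* if $H^i(M)_p=0$ for all $i,p\ge1$.

**Lemma 5.** *$R(n)$ is acyclic.*

*Proof.* Use induction on $n$. For $n\le1$ there are no nonzero cochains with $i,p\ge1$. Let $n\ge2$ and fix $i,p\ge1$.

*The symmetric part.* Identify $R(n)^{S_n}$ with the homogeneous polynomials of degree $n$ in $u,u',u'',\dots$. Put $u=1$, and for $k\ge1$ put $z_k=u^{(k)}$ and $dz_k=(k+1)!\,\xi_k$. The cochains of weight $p$ become the span of the forms

$$z_{k_1}\cdots z_{k_r}\,dz_{l_1}\cdots dz_{l_s},\qquad k_1+\dots+k_r+l_1+\dots+l_s=n-p .$$

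All such forms occur, because the constraint $r\le n$ holds automatically.

The part of $d$ coming from $\delta_ku^{(k)}=-(k+1)!\,u$ is the de Rham differential, which preserves $r+s$. All other terms of $d$ increase $r+s$. So the complex has a finite filtration whose graded pieces are homogeneous components of the polynomial de Rham complex. These have no cohomology in positive degrees, by the Poincaré lemma. Hence $H^i(R(n)^{S_n})_p=0$.

*The skew part.* Let $M\subset R(n)$ consist of the elements skew in $u=u_{n-1}$ and $v=u_n$. Let $M_m\subset M$ be the submodule of elements whose terms have order at most $m$. In each weight this gives a finite filtration of the complex.

For $m\ge2$, the quotient $M_m/M_{m-1}$ is a direct sum of copies of $R(n-2)$, with weight $p$ corresponding to weight $p+m-2\ge1$. It is acyclic by induction. Hence $M/M_1$ is acyclic, and $H^i(M_1)_p\to H^i(M)_p$ is onto.

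On the other hand, $M_1=R(n-2)\,[u,v]$, and the inclusion of $M_1$ in $M$ factors as

$$M_1\longrightarrow R(n-1)\longrightarrow M .$$

The first map sends $C\,[u,v]$ to $C\,u$. It is a module map because $u$ and $[u,v]$ are invariant. The second map substitutes $[u,v]$ for $u$. It is a module map because it is dual to taking the bracket of the last two tensor factors. Both maps preserve weight, and $R(n-1)$ is acyclic. So the surjection above is zero, and $H^i(M)_p=0$.

*Conclusion.* The action of $S_n$ commutes with $d$. By the skew case, one transposition acts trivially on $H^i(R(n))_p$. Hence so do its conjugates, and so does all of $S_n$. Therefore $H^i(R(n))_p=H^i(R(n)^{S_n})_p=0$. ∎

*Proof of Theorem 4.* Identify $R(n)$ with $\Bbbk[t_1,\dots,t_n]$ by $u_1^{(j_1)}\cdots u_n^{(j_n)}\mapsto t_1^{j_1}\cdots t_n^{j_n}$, so that weight $p$ corresponds to degree $n-p$. For $\sigma\in S_n$, let $\chi_\sigma(q)$ be its graded trace on this polynomial ring.

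Take the Euler characteristic of the weight $p$ complex. By Lemma 5 and Theorem 3, the trace of $\sigma$ on $L_p(n)=H^0(R(n))_p$ is the coefficient of $q^{n-p}$ in

$$\chi_\sigma(q)\prod_{k\ge1}(1-q^k).$$

Chevalley's theorem [Ch] gives an isomorphism of graded $S_n$-modules $\Bbbk[t_1,\dots,t_n]\cong\Bbbk[t_1,\dots,t_n]^{S_n}\otimes\mathcal H_n$. So the graded trace of $\sigma$ on $\mathcal H_n$ is $\chi_\sigma(q)\prod_{k=1}^n(1-q^k)$. The two series agree through degree $n$. Thus $L_p(n)$ and $\mathcal H_n^{\,n-p}$ have the same character. ∎

## References

[Ch] C. Chevalley, *Invariants of finite groups generated by reflections*, Amer. J. Math. 77 (1955), 778–782.

[Do] V. Dotsenko, *Homology of the Lie algebra of vector fields on the line with coefficients in symmetric powers of its adjoint representation*, Funct. Anal. Appl. 40 (2006), 91–96.

[DMS] V. Dotsenko, F. Mashurov, B. Sartayev, *Invariant operations on vector fields on the line are Lie polynomials*, arXiv:2611.11900 (2026).

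[FF] B. L. Feigin, D. B. Fuchs, *Homology of the Lie algebra of vector fields on the line*, Funct. Anal. Appl. 14 (1980), 201–212.

[Ki] A. A. Kirillov, *Invariant operators on geometric quantities*, Current Problems in Mathematics, vol. 16, VINITI, Moscow, 1980 (in Russian).

[KKM] A. A. Kirillov, M. L. Kontsevich, A. I. Molev, *Algebras of intermediate growth*, Keldysh Institute preprint, 1983; English translation in Selecta Math. Soviet. 9 (1990).

[Ma] M. Markl, *Natural differential operators and graph complexes*, arXiv:math/0612183.

[MS] F. A. Mashurov, B. K. Sartayev, *A vanishing criterion for Lie elements in a free Novikov algebra*, arXiv:2609.08538 (2026).

[Mo] A. I. Molev, *On the algebraic structure of the Lie algebra of vector fields on the line*, Math. USSR-Sb. 62 (1989), 83–94.
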